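# The Thurston compactification of the stability space of type $A_n$ is a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bapat, Deopurkar and Licata compactify a space of stability conditions by recording the $q$-masses of spherical objects. In type $A_2$ the boundary produces the $q$-deformed rational numbers. We determine the compactification at $q=1$ for the 2-Calabi–Yau category of type $A_n$, for every $n\ge2$. It is a closed ball, as they expected. Its boundary sphere is the space of projective measured laminations, and all its points are mixed flat–laminar structures. We also show that for every $q\ne1$ the compactification is not a manifold of the expected dimension in any Dynkin type $ADE$ of rank at least four.

## 1. Introduction

Let $\Gamma$ be a finite connected graph without loops, with $n\ge2$ vertices. Its 2-Calabi–Yau category is generated by spherical objects $P_1,\dots,P_n$. Let $\mathrm{Stab}$ be the distinguished component of its stability space, and $\mathbf S$ its set of spherical objects. For $q>0$, the $q$-mass of an object $X$ with Harder–Narasimhan (HN) factors $X_j$ is
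$$m_{q,\sigma}(X)=\sum_j q^{\phi(X_j)}|Z(X_j)|.$$
This defines a map $m_q:\mathrm{Stab}/\mathbb C\to\mathbb P(\mathbb R^{\mathbf S})$. The closure $\overline M_q$ of its image $M_q$ is the *Thurston compactification* [BDL1].

### Previous results

Bapat, Deopurkar and Licata [BDL1] proved that $m_q$ is injective and $\overline M_q$ is compact. They worked out types $A_2$ and $\widehat A_1$ at $q=1$, and showed that in type $A_2$ the compactification is a closed disc. They expect a closed ball for other quivers, and note that in type $A_n$, $n>2$, its interior contains points that are not stability conditions. They ask for a moduli interpretation of the boundary, and for the relation with the degenerations of flat metrics in [DLR].

For $A_2$ and $q\neq1$, Bapat, Becker and Licata [BBL] proved that the boundary is a circle containing the $q$-rationals of [MO] and a second, "left" family. They conjectured that $\overline M_q$ is a disc. Fan and Qiu [FQ] realized both families as graded intersection numbers of arcs in a three-punctured disc.

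In type $A_n$, the HN supports of spherical objects form a sphere [BDL3]. To my knowledge, the compactification itself had not been determined for any connected graph with $n\ge3$.

### New results

Let $D$ be a closed disc with $N=n+1$ punctures. An *arc* is a simple arc joining two distinct punctures. A *curve* is a simple closed curve enclosing at least $2$ and at most $N-1$ punctures. Both are taken up to isotopy. Let $\mathcal{ML}$ be the space of compactly supported measured laminations without peripheral leaves, and let $i$ denote intersection number.

A *configuration* is an orientation-preserving homeomorphism $\operatorname{int}D\to\mathbb C$, up to isotopy relative to the punctures and rigid motions. It gives each arc or loop a length, the infimum of the Euclidean lengths in its homotopy class.

A *partial configuration* $x$ consists of $m\ge2$ disjoint discs $D_j\subset D$ that partition the punctures, and a configuration of the $m$-punctured disc obtained by collapsing them. To define the length $\ell_x$ of a loop, put it in minimal position with the $\partial D_j$ and add the lengths of its pieces outside the discs.

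Following the terminology of [DLR], a *mixed structure* is a function of one of two forms:

- $i(\lambda,\cdot)$, with $\lambda\in\mathcal{ML}$;
- $\ell_x+i(\lambda,\cdot)$, with $\lambda$ supported in the discs of $x$. Leaves parallel to $\partial D_j$ are allowed.

In type $A_n$, spherical objects up to shift correspond to arcs, so mixed structures define functions on $\mathbf S$.

**Theorem A.** *Let $\Gamma=A_n$ with $n\ge2$.*

1. *$\overline M_1$ is homeomorphic to a closed ball of dimension $2n-2$.*
2. *Its boundary sphere is $\mathbb P\mathcal{ML}$, which is the closure of the set of $\overline{\mathrm{hom}}$ functionals of spherical objects defined in [BDL1].*
3. *Its points are exactly the projective classes of nonzero mixed structures, evaluated on arcs.*
4. *The map $m_1$ is a homeomorphism onto a dense open subset of the interior. This subset is the whole interior if and only if $n=2$.*

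Lemma 7.1 says exactly when two mixed structures agree on arcs. By Brouwer's theorem, every autoequivalence fixes a point of $\overline M_1$.

**Theorem B.** *Let $q\ne1$, and suppose that $\Gamma$ contains $A_4$ or $D_4$ as a full subgraph. Then $\overline M_q\setminus M_q$ contains an embedded cell of dimension $2n-2=\dim_{\mathbb R}\mathrm{Stab}/\mathbb C$. Consequently $\overline M_q$ is not a $(2n-2)$-manifold with boundary.*

So the higher-rank analogue of the conjecture of [BBL] is false. We do not treat $q=1$ outside type $A$, or $q\ne1$ in types $A_2$ and $A_3$.

Theorem A rests on global coordinates for mixed structures, a Euclidean analogue of Thurston's shear coordinates [T2]. Their injectivity is a rigidity theorem for pseudo-triangles. Its proof borrows ideas from Thurston's uniqueness proof for circle packings [T1], from Alexandrov's lemma, and from the convex hull arguments of [H+].

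We use standard facts about measured laminations from [FLP, PH]. In particular, a lamination is determined by its intersection numbers with curves, weighted multicurves are dense, and every mapping class group orbit is dense in $\mathbb P\mathcal{ML}$.

## 2. Masses are lengths

Until Section 8, $\Gamma=A_n$ and $q=1$. Configurations form a manifold $\mathcal X$ of dimension $2N-3$. We use the following known dictionary [KS, Th, Br, BDL2, BDL3].

> $\mathrm{Stab}/\mathbb C$ is $\mathcal X$ modulo scaling. Spherical objects up to shift correspond bijectively to arcs. The HN filtration is obtained by pulling the arc tight, so mass equals length. The functional $\overline{\mathrm{hom}}$ of an arc $\gamma$ is $i(c_\gamma,\cdot)$, where $c_\gamma$ bounds a neighbourhood of $\gamma$.

Let $\Pi$ be the fundamental group of the punctured disc, and $\partial\in\Pi$ the boundary loop. For $\sigma\in\mathcal X$, let $Y_\sigma$ be the metric completion of the universal cover of the punctured plane. It is a CAT(0) space, flat except at the branch points over the punctures. The length $\ell_\sigma(g)$ is the translation length of $g\in\Pi$. In particular, $\ell_\sigma(\partial)$ is the perimeter of the convex hull of the punctures.

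Let $g_u$ be the counterclockwise generator of the stabilizer of a branch point $u$. It rotates by $2\pi$, so translates of $[u,v]$ concatenate to an axis of $g_ug_v$. Hence $d(u,v)=\frac12\ell_\sigma(g_ug_v)$. We use this formula to evaluate any length function on paths between punctures. For an arc it reads $\ell(\gamma)=\frac12\ell(c_\gamma)$.

Let $\mathcal L$ be the closure of $\{\ell_\sigma:\sigma\in\mathcal X\}$ in $\mathbb R^\Pi$. It is a closed cone.

Let $\tau$ be a product of powers $r_a\ge0$ of Dehn twists about disjoint curves $c_a$. For every curve $c$ and every $\ell\in\mathcal L$,
$$\Big|\ell(\tau c)-\sum_a r_a\,i(c_a,c)\,\ell(c_a)\Big|\le\ell(c).\tag{2.1}$$
Indeed, this is the standard inequality [FM, Prop. 3.4] when $\ell$ is intersection with a simple closed curve. By doubling, it holds for intersection with a properly embedded line. Crofton's formula expresses $\ell_\sigma$ as an integral of intersection numbers with straight lines, and (2.1) passes to the closure.

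## 3. A comparison lemma for pseudo-triangles

A *triangle* is an oriented circle divided by three *tips* into sides of lengths $A_1+A_2$, $A_2+A_3$, $A_3+A_1$, where $A_i\ge0$. It folds onto a tripod with legs of lengths $A_i$. The *height* of a point is the distance from its image to the centre. A *crossing* is a fibre of the folding map.

An *angle measure* is a finitely supported positive measure $w$ of mass $\pi$ on the triangle, such that the following unit-speed path in $\mathbb C$ closes up. The path turns right by $w(x)$ at each point $x$, and also reverses direction at each tip. Let $a_i$ be the largest height of a point of the support in leg $i$, or $0$ if there is none.

Either all $a_i$ vanish or none does. To see this, start over the centre and let $\theta$ be the mass passed so far. If $\theta_-(r)\le\theta_+(r)$ are its values at height $r$ in leg $i$, that leg contributes the displacement
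$$\pm2\sqrt{-1}\int_0^{a_i}\sin\frac{\theta_+-\theta_-}{2}\;e^{-\sqrt{-1}(\theta_++\theta_-)/2}\,dr.\tag{3.1}$$
For different legs, the means $(\theta_++\theta_-)/2$ lie in disjoint open subintervals of $(0,\pi)$. So the legs with $a_i>0$ contribute nonzero, pairwise non-parallel vectors. One or two such vectors cannot sum to zero.

If all $a_i=0$, we call $w$ *trivial* and call every point and crossing *closed*.

Otherwise, points and crossings of height less than $a_i$ in leg $i$ are *open*, and the rest are *closed*. The open points trace three convex arcs. These meet at three *corners*, where the angle $\beta_i>0$ is the mass of the crossing at height $a_i$. Each arc lies between its chord and its end tangents. The angle between two chords is $\beta_i$ plus two chord–tangent angles. Hence the arcs bound a simple polygon contained in the nondegenerate triangle spanned by the corners. This polygon is a pseudo-triangle, which we call the *core*.

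The *shape* of $w$ is the function $\rho$ equal to $w(x)$ at open points and to $\infty$ at closed points. It determines the core. Collapse each closed crossing to a point and fill in the core. The result is the core with three tails, or the tripod if $w$ is trivial. Its path metric gives a pseudometric $d_\rho$ on the triangle. The sides are geodesics for $d_\rho$, so by the triangle inequality $d_\rho$ is at least the tripod distance.

**Lemma 3.1.** *Let $w_k$ be angle measures with boundedly many atoms, on triangles whose side lengths converge. If $w_k\to w$, then $w$ is an angle measure and $d_{\rho_k}\to d_\rho$ uniformly.*

*Proof.* Closing up is a closed condition. The $d_{\rho_k}$ are uniformly Lipschitz, so it suffices to identify a subsequential limit $d$.

Take a crossing $\{x,\bar x\}$ of height $r>a_i$ in leg $i$. The mass of $w_k$ near and above this height tends to zero. Suppose the crossing is open for $w_k$. As in (3.1), the chord $x\bar x$ has length tending to zero and is nearly perpendicular to both sides. By convexity it does not meet these sides again. Nor can it reach the third side, which is at distance at least $r$. Thus $d(x,\bar x)=0$, and by continuity $d$ vanishes on all closed crossings. Since $d$ is at least the tripod distance, this settles the case of trivial $w$.

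Otherwise, the core with its straight tails is embedded in the plane, and the corresponding sets for $w_k$ converge to it. Limits of shortest paths give $d\ge d_\rho$. Conversely, a chord through the interior of the core, with transverse endpoints that are not vertices, persists for large $k$. Shortest paths are approximated by concatenations of such chords and boundary arcs. Hence $d\le d_\rho$. ∎

Let $\rho,\rho'$ be shapes on one triangle, not both trivial. Put $\rho^*=\min(\rho,\rho')$. Put $\hat\beta_i=\beta_i$ if $a_i\ge a_i'$, and $\hat\beta_i=0$ otherwise. Define $\hat\beta_i'$ symmetrically, and set
$$\beta_i^*=\max(\hat\beta_i,\hat\beta_i'),\qquad \mu=\sum_i\beta_i^*+\sum_{\rho^*(x)<\infty}\rho^*(x).$$

**Lemma 3.2.** *We have $\mu\le\pi$. If $\mu=\pi$ and $\rho'(x)<\rho(x)$ for some $x$, then $\rho'\le\rho$ everywhere and $\hat\beta_i'>\hat\beta_i$ for all $i$.*

*Proof.* Fix a finite set of crossings containing the central one and both supports. The pairs $(w,w')$ of angle measures supported on it form a compact set. A crossing $C$ contributes to $\mu$ as follows.

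| $C$ is open for | contribution |
|---|---|
| both | $\sum_{x\in C}\min(w(x),w'(x))$ |
| $w$ only | $w(C)$ |
| $w'$ only | $w'(C)$ |
| neither | $\max(w(C),w'(C))$ |

The table also defines $\mu=\pi$ when both measures are trivial. A closed crossing stays closed in a limit, and closing a crossing can only increase its entry. So $\mu$ is upper semicontinuous.

Suppose $\rho'(x)<\rho(x)$. We may take $x$ in our finite set: if $x$ is closed for $w$, replace it by a point of the lowest $w$-closed crossing in its leg. We *push* at $x$, increasing $w'(x)$ by a small $\varepsilon$ and adjusting only the three corner angles of $w'$.

Changing an angle rotates the rest of the path about that vertex. Infinitesimal rotations about three non-collinear points span all infinitesimal rigid motions. By the implicit function theorem the path can be kept closed, and
$$d\beta_i'/d\varepsilon=-t_i,$$
where the $t_i$ are the barycentric coordinates of $x$ with respect to the corners. For $\varepsilon>0$ the angle at $x$ exceeds $\pi$, so every $t_i>0$. Thus all three corner angles strictly decrease, by a total of $\varepsilon$.

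The push increases the contribution at $x$ by exactly $\varepsilon$. By the table, $\mu$ does not decrease. It strictly increases unless each corner crossing $C_i$ of $w'$ is closed for $w$ and has $w(C_i)<\beta_i'$. This last condition says
$$\hat\beta_i'>\hat\beta_i\quad(i=1,2,3).\tag{3.2}$$

Among the pairs maximizing $\mu$, take those minimizing $\sum(a_i+a_i')$. This sum is lower semicontinuous and takes finitely many values, so these pairs form a compact set. Among them, choose one maximizing the total mass of $w$ and $w'$ at their respective open points. A push would increase that mass without changing the legs. So neither measure can be pushed, which means $\rho=\rho'$ and $\mu=\pi$. This proves the inequality.

If $\mu=\pi$ and $\rho'(x)<\rho(x)$, then (3.2) holds. If also $\rho(y)<\rho'(y)$ for some $y$, the reverse of (3.2) would hold too, which is impossible. ∎

## 4. Coordinates and models

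Let $e_0$ be a simple loop based at the first puncture and parallel to $\partial D$. Triangulate the region it encloses by arcs. The resulting triangulation $T$ has $3N-4$ edges. Let $e_0$ touch $\partial D$ at its midpoint $p$. The region between them becomes one more triangle $\Delta_\infty$, whose sides are $\partial D$ and the two halves of $e_0$. Let $G$ be the union of $\partial D$ and the edges of $T$.

Let $U\subset\mathbb R^{3N-4}$ be the $N$-dimensional space of vectors that assign $u_i+u_j$ to each edge joining punctures $i$ and $j$. Define
$$H=(\mathbb R^{3N-4}/U)\times[0,\infty),\qquad \Phi:\mathcal L\to H,\qquad \Phi(\ell)=\big([\ell(e)]_{e\in T},\ \ell(\partial)\big).$$
Thus $H$ is a half-space of dimension $2N-3$. We call its last coordinate $P$.

Given a point of $H$, choose a representative satisfying the triangle inequalities, by adding large $u_i$. In each triangle, join the points of every crossing by a leaf. Discard the closed leaves that surround single punctures. These are the usual normal coordinates. They identify $H$ with the space of measured laminations whose leaves may end on $\partial D$, and they identify $\{P=0\}$ with $\mathcal{ML}$.

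**Definition.** A *model* consists of lengths for the edges of $G$, a shape $\rho$ on each triangle, and a continuous map $h:G\to\mathbb C$, subject to four conditions.

- **(M1)** Each edge is a finite union of intervals on which $h$ is affine with speed $0$ or $1$.
- **(M2)** In each triangle, $h$ is constant on each closed crossing, and on the open points it traces the core, up to a rigid motion.
- **(M3)** On $\partial D$, $h$ runs counterclockwise at unit speed around a convex polygon, possibly a segment or a point. For $x\in\partial D$, write $\rho_\partial(x)$ for the turning angle.
- **(M4)** On the closed leaves made entirely of closed crossings, $h$ takes only finitely many values.

Lift the triangles to the universal cover. A *chain* is a finite sequence of points in which consecutive points lie on a common lifted triangle. Its length is the sum of the corresponding distances $d_\rho$. The *length function* of the model assigns to $g\in\Pi$ the infimum of the lengths of chains from any point $x$ to $gx$. If every $d_\rho$ is replaced by the tripod distance, this infimum is the intersection number with the lamination given by the edge lengths.

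**Proposition 4.1.** *Every $\ell\in\mathcal L$ is the length function of a model with edge lengths $\ell(e)$ and $\ell(\partial)$. If $\ell(\partial)=0$, all shapes of this model are trivial.*

*Proof.* First let $\ell=\ell_\sigma$. Let $K$ be the convex hull of the punctures and $\widetilde K\subset Y_\sigma$ its preimage, which is convex. Replace each lifted edge of $T$ by the geodesic with the same ends. Replace each lift of $\partial D$ by the corresponding lift of $\partial K$, which is a geodesic.

*The point $p$.* Consider a lift $[z,\partial z]$ of $e_0$, and the axis $A$ of $\partial$. A point of $A$ over a vertex of $K$ cuts $\widetilde K$ into two convex pieces, one containing each end of $A$. Let $a,a'$ be consecutive such points with $z$ between them. Then
$$[z,\partial z]=[z,a']\cup[a',\partial a]\cup[\partial a,\partial z].$$
The middle piece lies in $A$ and has length $P-d(a,a')\ge d(a,a')$. The outer pieces differ in length by at most $d(a,a')$. So the midpoint lies on $A$, and we place the lift of $p$ there. The same cut points show that a geodesic between two lifts of $\Delta_\infty$ along $A$ passes through the intervening lifts of $p$.

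*The shapes.* Each lifted triangle is now a geodesic triangle in a CAT(0) space. After removing the common initial segments of its sides, it is a point or a simple closed polygon. Such a polygon bounds a flat disc with no branch point in its interior, since branch points are ideal points of the universal cover. The disc has the orientation of the original triangle. Its angles along the sides are at least $\pi$. By Gauss–Bonnet, their excesses over $\pi$ and the three corner angles sum to $\pi$. So the disc is the core of a shape. Together with its tails it is locally convex, hence convex, and therefore $d_\rho$ is the distance in $Y_\sigma$. Let $h$ be the projection to $\mathbb C$.

*The length function.* No chain from $x$ to $gx$ is shorter than $\ell_\sigma(g)$. An axis of a non-peripheral $g$ meets, in order, the geodesics representing the edges that separate its ends. These meeting points and the intervening lifts of $p$ give a chain of length $\ell_\sigma(g)$. It has at most $r(g)$ steps, with $r(g)$ independent of $\sigma$. The same conclusion is clear for peripheral $g$.

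*Limits.* Now let $\ell_{\sigma_k}\to\ell$, with the first puncture at the origin. Each core embeds in the plane, so it has boundedly many vertices. Pass to a subsequence along which the punctures, the maps $h_k$ and the angle measures converge.

Each edge contains boundedly many segments joining punctures with distinct limits. Between these segments it stays in a set whose diameter tends to zero. This gives (M1). Lemma 3.1 gives (M2), and convergence of convex hulls gives (M3).

A closed leaf encloses a puncture, because all singularities are three-pronged. If its crossings are closed, Lemma 3.1 shows that it gives a homotopically nontrivial loop whose $\sigma_k$-length tends to zero. So the value of $h$ on it is a limit of punctures. This gives (M4).

For each $r\ge r(g)$, the infimum over chains with at most $r$ steps passes to the limit by Lemma 3.1. So the limit model has length function $\ell$. If $\ell(\partial)=0$, then $h$ is constant and there are no cores. ∎

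**Corollary 4.2.** *We have $\ell\ge i(\Phi(\ell),\cdot)$, with equality if $\ell(\partial)=0$. The map $\Phi$ is proper.*

*Proof.* The first statement follows by comparing $d_\rho$ with the tripod distance. Any two branch points are joined by a path of lifted edges, so $\ell(g)\le C_g\max_{e\in T}\ell(e)$. Hence the subset $\{\max_e\ell(e)=1\}$ of $\mathcal L$ is compact. By the first statement, $\Phi$ does not vanish on it. Since $\Phi$ is homogeneous, it is proper. ∎

## 5. Rigidity

**Theorem 5.1.** *$\Phi$ is injective.*

*Proof.* Let $\Phi(\ell)=\Phi(\ell')$. By Corollary 4.2 we may assume $P>0$. Take models $(\rho,h)$ and $(\rho',h')$.

We may lengthen all edge-ends at a puncture by the same amount, keeping $h$ constant there and declaring the new crossings closed. This gives a model with the same length function. We can therefore assume that the two models have the same edge lengths, with all legs positive. They then share one foliation of $D$. It suffices to prove $\rho=\rho'$.

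**Step 1: a common surface.** Complete $D$ to a sphere by adding a disc, the *outer face*. In each triangle where one of the two shapes is nontrivial, the leaves through the crossings open for at least one shape form an *inner face*. We regard it as a polygon with three sides and three corners.

The map $\eta=(h,h'):G\to\mathbb C^2$ is piecewise affine, and it is nowhere locally constant on the sides of faces. Let $V$ be the finite set of its values at break points, vertices of $G$, central crossings and corners. Subdivide the sides of all faces at the points of $\eta^{-1}(V)$.

From a point of one of the resulting open intervals, follow the leaf away from the face. Until it reaches a face again, it passes through crossings closed in both models, so $\eta$ is constant along it. This value is not in $V$, so it has finitely many preimages and none is singular. The leaf therefore does reach a side of a face.

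These leaves form bands that pair the intervals isometrically, respecting $\eta$. Glue the faces along the paired intervals to obtain a closed surface $\Sigma$. The faces and bands form a ribbon graph in the sphere, so every component of $\Sigma$ is a sphere.

Assign angles as follows. A corner of an inner face gets $\beta_i^*$. A subdivision point $x$ on a side gets the *side angle* $\pi+\rho^*(x)$. On the outer face, read $\rho_\partial,\rho'_\partial$ for $\rho,\rho'$. Let $\Theta_v$ be the total angle at a vertex $v$ of $\Sigma$.

**Step 2: $\Theta_v\ge2\pi$.** Each edge-end at $v$ has an outward $h$-velocity, which is zero or a unit vector. By (M2), passing a corner rotates this velocity by $\hat\beta_i$. This includes the case $\hat\beta_i=0$, where the nearby crossings are closed for $\rho$ and the two velocities agree. At a side angle with $\rho(x)<\infty$, both velocities are nonzero and the rotation is $\pi+\rho(x)$.

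Say that $h$ *controls* $v$ in either of two cases:

- $v$ has exactly one side angle, and $\rho(x)=\rho^*(x)$ there;
- $v$ has no side angle, and some $h$-velocity at $v$ is nonzero.

In both cases all $h$-velocities at $v$ are nonzero, so the total rotation is a multiple of $2\pi$. It is positive. Otherwise $v$ would have no side angle, and all its corners would have $\hat\beta_i=0$. The leaves close to $v$ would then be closed leaves made of $\rho$-closed crossings, on which $h$ takes infinitely many values, contrary to (M4). Therefore
$$h\text{ controls }v\quad\Longrightarrow\quad\Theta_v\ge2\pi+\sum_{\text{corners at }v}(\beta_i^*-\hat\beta_i).\tag{5.1}$$

If $v$ has at most one side angle, then $h$ or $h'$ controls it. If it has two or more, then $\Theta_v\ge2\pi$ trivially.

**Step 3: equality.** For a face $f$, put $\kappa_f=2\pi-\sum(\pi-\text{angle})$, summed over its angles. On each component of $\Sigma$, Euler's formula gives
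$$\sum_v(2\pi-\Theta_v)+\sum_f\kappa_f=4\pi.$$
An inner face has $\kappa_f=\mu-\pi\le0$ by Lemma 3.2. The outer face has $\kappa_f=2\pi+\sum\min(\rho_\partial,\rho_\partial')\le4\pi$.

So every component contains the outer face, and all the inequalities are equalities. Thus $\Sigma$ is connected, every $\Theta_v=2\pi$, $\rho_\partial=\rho'_\partial$, and $\mu=\pi$ on every inner face.

By Lemma 3.2, each inner face has the side lengths and angles of one of its two cores. Give it the metric of that core. Give the outer face the metric of the exterior of the convex polygon. Then $\Sigma$ minus a point at infinity is a simply connected flat surface without cone points, so it has a developing map to $\mathbb C$.

**Step 4: an extreme point.** Let $\mathcal B$ be the set of inner faces on which $\rho\ne\rho^*$, and suppose it is nonempty. By Lemma 3.2, $\beta_i^*>\hat\beta_i$ at every corner of every face in $\mathcal B$.

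Take an extreme point of the convex hull of the developed faces in $\mathcal B$. A core lies in the triangle spanned by its corners. So this point is the image of a vertex $v$ at which a face of $\mathcal B$ has a corner, and no face of $\mathcal B$ has a side angle at $v$. Since $\Theta_v=2\pi$, the vertex $v$ has at most one side angle.

If it has one, that angle belongs to a face outside $\mathcal B$, so $h$ controls $v$.

If it has none, the corners at $v$ fill a whole neighbourhood of $v$. By extremality, one of them belongs to a face outside $\mathcal B$. That face is the core of $\rho$, so the $h$-velocities on its sides are nonzero. Again $h$ controls $v$.

In both cases (5.1) gives $\Theta_v>2\pi$, a contradiction. Thus $\rho=\rho^*$ everywhere, and by symmetry $\rho'=\rho^*$. ∎

## 6. Mixed structures

**Lemma 6.1.** *Let $x$ be a partial configuration with points $p_j\in\mathbb C$. Let $\sigma_k$ be configurations that map each $D_j$ onto the round disc $B_j$ of radius $\varepsilon_k\to0$ about $p_j$, and that induce $x$ when the discs are collapsed. For $t>0$, obtain $\sigma_k^t$ by sliding the discs, without rotation, to the centres $tp_j$. Then there are numbers $n_k(g)$, independent of $t$, such that for fixed $t$ and $g$*
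$$\ell_{\sigma_k^t}(g)=t\,\ell_x(g)+n_k(g)+O(\varepsilon_k).$$
*If $g$ can be homotoped off the discs, then $n_k(g)\to0$.*

*Proof.* Lifts of the $B_j$ are convex. If $g$ lies in a disc, so does its geodesic, and we let $n_k(g)$ be its length.

Otherwise, an axis of $g$ alternates between visits to distinct lifted discs and straight segments joining them. For small $\varepsilon_k$, each segment runs within $\varepsilon_k$ of a segment between two centres that contains no third centre. Call a visit *essential* if it enters and leaves through different lifts of $\partial B_j$.

Between consecutive essential visits, or along the whole axis if there are none, the segments between centres form a path in the CAT(0) space of the collapsed configuration. All its angles are at least $\pi$. Indeed, a smaller angle is bounded away from $\pi$, and for small $\varepsilon_k$ it would allow a shortcut that misses the disc. So this path is the geodesic that defines $\ell_x$, scaled by $t$.

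In particular, the number of segments and the angles are independent of $k$ and $t$. The straight segments and inessential visits contribute $t\ell_x(g)+O(\varepsilon_k)$. The ends of an essential visit lie within $O(\varepsilon_k)$ of the points where these geodesics meet the lifted circles. Let $n_k(g)$ be the sum, over one period, of the distances between those points inside the lifted discs. It does not depend on $t$. ∎

**Proposition 6.2.** *Every element of $\mathcal L$ is a mixed structure. Every mixed structure of the form $\ell_x+i(\lambda,\cdot)$ belongs to $\mathcal L$.*

*Proof.* Let $\ell_{\sigma_k}\to\ell$. If $\ell(\partial)=0$, apply Corollary 4.2. Otherwise we may assume that the punctures converge to $m\ge2$ distinct points $p_j$.

The edges of $T$ contain boundedly many segments between different clusters. So a fixed simple closed curve in $\mathbb C\setminus\{p_j\}$, pulled back by $\sigma_k$, has bounded intersection with $T$. It therefore lies in one of finitely many isotopy classes. Apply this to small circles about the $p_j$ and to a finite filling family of curves. The stabilizer of a filling family is finite, so along a subsequence the $\sigma_k$ are as in Lemma 6.1 for one fixed $x$.

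Then $n_k\to n_\infty:=\ell-\ell_x$, and $t\ell_x+n_\infty\in\mathcal L$ for all $t>0$. Hence $n_\infty\in\mathcal L$. It vanishes on all loops outside the discs, including $\partial$. By Corollary 4.2, $n_\infty=i(\lambda,\cdot)$ with $\lambda\in\mathcal{ML}$, and $\lambda$ is supported in the discs.

For the second statement, by density we may take $\lambda=\sum w_ac_a$ to be a weighted multicurve. Choose $\sigma_k$ as in Lemma 6.1, with the insides of the discs fixed up to scale, so that $n_k\to0$. Twist $\lfloor w_a/\ell_{\sigma_k}(c_a)\rfloor$ times about each $c_a$ to obtain $\sigma'_k$, with associated functions $n_k'$. Applying (2.1) to $\sigma_k^t$ gives, for every curve $c$,
$$\limsup_k\,|t\ell_x(c)+n_k'(c)-i(\lambda,c)|\le t\ell_x(c).$$
Letting $t\to0$ shows that $n'_k(c)\to i(\lambda,c)$. The lengths of arcs, and hence of $e_0$, stay bounded, so a subsequence of $\ell_{\sigma'_k}$ converges in $\mathcal L$. By the first part its limit is $\ell_x+i(\lambda',\cdot)$, and comparison on curves gives $\lambda'=\lambda$. ∎

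**Theorem 6.3.** *$\Phi:\mathcal L\to H$ is a homeomorphism, and $\mathcal L$ is the set of all mixed structures.*

*Proof.* The map $\Phi$ is continuous, proper and injective, so it is a closed embedding. The map $\sigma\mapsto\ell_\sigma$ is continuous, and it is injective by [BDL1]. Since $\dim\mathcal X=\dim H$, invariance of domain shows that $\Phi(\mathcal X)$ is open.

Let $\mathcal A\subset H$ be the set of laminations with $P>0$ that cross every curve. For each curve $c$, Dehn–Thurston coordinates show that the closed set $\{i(\cdot,c)=0\}$ is nowhere dense. By Baire's theorem, $\mathcal A$ is dense.

An element of $\mathcal A$ has no component disjoint from $\partial D$, since a neighbourhood of such a component would have a boundary curve that is not crossed. So $\mathcal A$ consists of the weighted systems of disjoint simple paths, with ends on $\partial D$, that cut $D$ into discs with at most one puncture each. The space of these systems is homeomorphic to Teichmüller space times $\mathbb R_{>0}$ [Ha, §1]. In particular, $\mathcal A$ is connected.

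If $\Phi(\ell)\in\mathcal A$, then $\ell(c)>0$ for all curves $c$, by Corollary 4.2. By Proposition 6.2, $\ell$ is then a configuration, because the boundary of a collapsed disc has length zero. Hence
$$\Phi(\mathcal X)\cap\mathcal A=\Phi(\mathcal L)\cap\mathcal A.$$
This set is nonempty, open and closed in $\mathcal A$, so it equals $\mathcal A$. The closed set $\Phi(\mathcal L)$ is thus dense, and $\Phi$ is onto.

Finally, $\Phi^{-1}(\lambda,0)=i(\lambda,\cdot)$ by Corollary 4.2. So the remaining mixed structures also lie in $\mathcal L$. ∎

## 7. Proof of Theorem A

We must restrict length functions from $\Pi$ to arcs. Call a curve *big* if it encloses $N-1$ punctures. For a big curve $c$, let $\delta_c$ be the length function of the partial configuration that collapses the inside of $c$ and puts the last puncture at distance $1$.

A piece of an arc outside $c$ either runs to the last puncture, with length $1$, or encircles it, with length $2$. So $\delta_c=i(c,\cdot)$ on arcs. For $a>0$ and a lamination $\lambda$ inside $c$ with no leaf parallel to $c$, define the *segment*
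$$\{\,d\,\delta_c+(a-d)\,i(c,\cdot)+i(\lambda,\cdot)\;:\;0\le d\le a\,\}\subset\mathcal L.\tag{7.1}$$
Distinct big curves intersect, so distinct segments are disjoint.

**Lemma 7.1.** *Two distinct elements of $\mathcal L$ agree on all arcs if and only if they lie on the same segment.*

*Proof.* We have just seen the "if" direction. Suppose $\ell\ne\ell'$ agree on arcs. Given a curve $c$, choose an arc $\gamma$ crossing it. By (2.1),
$$\ell(c)=\lim_k \frac{\ell(\tau_c^kc_\gamma)}{k\,i(c,c_\gamma)}.$$
So $\ell$ and $\ell'$ agree on curves. They cannot both be laminations, so we may assume $\ell=\ell_x+i(\lambda,\cdot)$, with discs $D_1,\dots,D_m$.

The discs with at least two punctures are the maximal discs bounded by curves of length zero. So either $\ell'=\ell_{x'}+i(\lambda',\cdot)$ with the same discs, or $\ell'$ is a lamination that does not cross their boundaries.

*Case $m\ge3$.* Curves outside the discs determine the lengths of all arcs of the collapsed disc. For $\ell_x$ these lengths have a positive lower bound.

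For a measured lamination on the collapsed disc, their infimum is zero. This is clear for the zero lamination. Otherwise take an innermost component. Either two punctures inside it can be joined without crossing the lamination, or its half-leaves are dense in it. In the latter case, two punctures can be joined by following a leaf and making one arbitrarily short jump.

So $\ell'$ is not a lamination, and $x,x'$ agree on the arcs of the collapsed disc. Every $x$-geodesic is a concatenation of straight arcs, so $\ell_{x'}\le\ell_x$. By symmetry $\ell_x=\ell_{x'}$. Then $\lambda=\lambda'$, a contradiction.

*Case $m=2$.* Put $c_j=\partial D_j$. The region outside the discs is a pair of pants. So both functions have the form
$$d\,\delta+w_1\,i(c_1,\cdot)+w_2\,i(c_2,\cdot)+i(\lambda_0,\cdot),\qquad d\ge0,$$
where $\delta$ puts the two discs at distance $1$ and $\lambda_0$ has no leaf parallel to $c_1$ or $c_2$. Curves inside the discs determine $\lambda_0$.

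Suppose both discs contain at least two punctures. Then there are arcs on which $(\delta,i(c_1,\cdot),i(c_2,\cdot))$ equals $(1,1,1)$, $(2,2,0)$ and $(2,0,2)$. These vectors are independent, so $\ell=\ell'$, a contradiction.

Hence one disc contains a single puncture, and its term is absent. The other has big boundary, with weight $w$, and arcs determine exactly $d+w$. So $\ell$ and $\ell'$ lie on one segment. ∎

**Lemma 7.2.** *There is a continuous homogeneous surjection $\Psi:H\to H$ whose fibres are the images under $\Phi$ of the segments, and single points otherwise. It maps $\{P=0\}$ bijectively onto itself.*

*Proof.* Write $H=\mathcal{ML}\times[0,\infty)$. Let $c_0$ be the big curve disjoint from $e_0$.

If $c\ne c_0$, then $\delta_c=i(c,\cdot)$ also on $e_0$, by the same count of pieces as for arcs. So (7.1) maps to the vertical segment $\{ac+\lambda\}\times[0,2a]$.

If $c=c_0$, the edge lengths of $\delta_c$ lie in $U$. So (7.1) maps to $\{((a-d)c_0+\lambda,\,2d):0\le d\le a\}$. These slanted segments lie in the closed cone $Z=\{(\nu,P):i(\nu,c_0)=0\}$.

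*The vertical segments.* Let $a(\nu)$ be the weight in $\nu$ of a big curve other than $c_0$, or $0$ if there is none. This function is upper semicontinuous. Indeed, the weight of each fixed curve is, and only finitely many curves occur with weight at least $\varepsilon$ in a bounded set of laminations. So $K=\{(\nu,P):P\le2a(\nu)\}$ is a closed cone. It is disjoint from $Z$ in the region $P>0$. There put
$$\chi=\frac{\operatorname{dist}(\cdot,K)}{\operatorname{dist}(\cdot,K)+\operatorname{dist}(\cdot,Z)},\qquad\Psi_1(\nu,P)=\Big(\nu,\int_0^P\chi(\nu,t)\,dt\Big).$$
The map $\Psi_1:H\to H$ is continuous and homogeneous. It is the identity on $Z$, and it collapses exactly the vertical segments. It is onto, because $\chi(\nu,t)=\chi(\nu/t,1)\to1$ as $t\to\infty$.

*The slanted segments.* Dehn–Thurston coordinates adapted to $c_0$ identify $\mathcal{ML}$ homogeneously with $\mathbb R^{2N-6}\times\mathbb R^2$. The lamination $\lambda+wc_0$ corresponds to $(\lambda,wy_0)$ for a fixed unit vector $y_0$.

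The half-space $\mathbb R^2\times[0,\infty)$ is the cone over the disc $\{|y|+P/2=1\}$. The slanted segments are the multiples of the radius of this disc that ends at $(y_0,0)$. Choose a continuous map of the disc onto itself that fixes the boundary, collapses this radius, and makes no other identifications. Extend it homogeneously, and take the product with the identity of $\mathbb R^{2N-6}$. Call the result $\Psi_2$.

Then $\Psi=\Psi_2\Psi_1$ has the required properties. ∎

*Proof of Theorem A.* The projectivization $\mathbb P\mathcal L$ is compact and contains $\mathrm{Stab}/\mathbb C$ as a dense subset. No nonzero element of $\mathcal L$ vanishes on all arcs, by Lemma 7.1. So restriction to arcs is a continuous surjection $\mathbb P\mathcal L\to\overline M_1$. Together with Theorem 6.3, this proves (3).

By Lemmas 7.1 and 7.2, this surjection has the same fibres as $\Psi\Phi:\mathbb P\mathcal L\to(H\setminus0)/\mathbb R_{>0}$. Both are quotient maps of compact Hausdorff spaces. So $\overline M_1$ is homeomorphic to $(H\setminus0)/\mathbb R_{>0}$, a closed hemisphere of dimension $2N-4=2n-2$. This proves (1).

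The boundary of the hemisphere corresponds bijectively to $\mathbb P\mathcal{ML}$. The curves $c_\gamma$ form one mapping class group orbit, which is dense there. This proves (2).

A partial configuration with $m\ge3$ has $P>0$ and lies on no segment, so it maps to the interior. In particular, $m_1$ is a continuous injection into the interior. By invariance of domain it is an open embedding. If $n\ge3$, partial configurations with $m=3<N$ give interior points outside $M_1$. If $n=2$, every mixed structure that is not a configuration is a lamination or lies on a segment, so it maps to the boundary. This proves (4). ∎

## 8. Proof of Theorem B

The duality fixing each $P_i$ negates phases and exchanges $m_q$ with $m_{1/q}$. So we may assume $q>1$. Label the given subgraph as the path $1-2-3-4$, or as $D_4$ with centre $2$. Let $\tau_j$ be the spherical twist in $P_j$.

**Infinite twisting.** Since $\tau_2P_2=P_2[-1]$, there are exact triangles
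$$\tau_2^kX\to\tau_2^{k+1}X\to\operatorname{Hom}^\bullet(P_2,X)\otimes P_2[1-k].\tag{8.1}$$
The $q$-mass is subadditive on exact triangles [Ik]. So successive values of $m_{q,\sigma}(\tau_2^kX)$ differ by $O(q^{-k})$, locally uniformly in $\sigma$. Hence
$$L_\sigma(X)=\lim_{k\to\infty}m_{q,\sigma}(\tau_2^kX)$$
exists and is continuous in $\sigma$. It is a limit of the mass functions of $\tau_2^{-k}\sigma$, and $L_\sigma(P_2)=0$. When nonzero, it therefore defines a point of $\overline M_q\setminus M_q$.

Consider stability conditions on the standard heart. They are parametrized by $Z_i=Z(P_i)$ in the upper half-plane. Assume that $Z_2$ has the smallest argument, and put
$$f(z)=|z|\,q^{\arg z/\pi},\qquad y=\frac{f(Z_2)}{1-q^{-1}}.$$
Suppose $X$ lies in the heart and $\operatorname{Hom}(P_2,X)=\operatorname{Hom}(X,P_2)=0$. Put $e=\dim\operatorname{Ext}^1(P_2,X)$. Then (8.1) filters $\tau_2^kX$ by $X,\,P_2^e,\,P_2^e[-1],\dots$, in order of decreasing phase. Therefore
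$$L_\sigma(X)=m_{q,\sigma}(X)+e\,y.\tag{8.2}$$

We will find $2n-1$ spherical objects for which these functions of $\sigma$ have independent differentials. The gradient of $f$ depends only on $\arg z$ and traces a logarithmic spiral. In particular, its values at non-parallel points are independent.

**Seven objects.** Write $(i_1\cdots i_r)$ for the uniserial object along a path in the subgraph, with top $P_{i_1}$ and socle $P_{i_r}$. It equals $\tau_{i_1}\cdots\tau_{i_{r-1}}P_{i_r}$, so it is spherical. Write $f_{23}=f(Z_2+Z_3)$, and so on.

For $A_4$, take $Z_2$ near $1$ and $Z_1,Z_3,Z_4$ near $\sqrt{-1}$, with $\arg Z_4<\arg Z_3$. Reading off the HN factors and applying (8.2) gives:

| $X$ | $(1)$ | $(3)$ | $(34)$ | $(123)$ | $(321)$ | $(4321)$ | $(4)$ |
|---|---|---|---|---|---|---|---|
| $L_\sigma(X)$ | $f_1+y$ | $f_3+y$ | $f_{34}+y$ | $f_3+f_{12}$ | $f_1+f_{23}$ | $f_1+f_{234}$ | $f_4$ |

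For $D_4$, take $Z_2,Z_3$ near $1$ and $Z_1,Z_4$ near $\sqrt{-1}$:

| $X$ | $(1)$ | $(3)$ | $(4)$ | $(124)$ | $(321)$ | $(421)$ | $(123)$ |
|---|---|---|---|---|---|---|---|
| $L_\sigma(X)$ | $f_1+y$ | $f_3+y$ | $f_4+y$ | $f_4+f_{12}$ | $f_1+f_{23}$ | $f_1+f_{24}$ | $f_{123}$ |

Put $(W_0,W_1,W_2)=(Z_1,Z_3,Z_3+Z_4)$ in the first case and $(Z_4,Z_1,Z_3)$ in the second. In both cases the first six functions span the same space as
$$f(W_j)+y,\qquad f(W_j+Z_2)-y\qquad(j=0,1,2).$$
The seventh is $f(W_2-W_1)$ or $f(W_2+W_1+Z_2)$.

These expressions are real analytic on the whole product of upper half-planes. If their differentials are independent at one point, they are independent on a dense open set.

Only the pair with $j=0$ involves $W_0$, and its two $W_0$-gradients are generically independent. For the other five functions, fix non-parallel $W_1,W_2$ and let $Z_2\to0$ along a ray. Let $\alpha_j$ and $\beta$ be the differentials of $f$ at $W_j$ and at $W_2\pm W_1$. Let $\gamma$ be the differential of $y$ on the ray. The five differentials tend to
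$$\alpha_j(dW_j)+\gamma(dZ_2),\qquad\alpha_j(dW_j)+(\alpha_j-\gamma)(dZ_2),\qquad\beta(dW_2\pm dW_1),$$
with $j=1,2$. A spiral arc is not contained in a line, so we can choose the ray to make $\alpha_1-2\gamma$ and $\alpha_2-2\gamma$ independent. The differences within the two pairs then span the covectors in $dZ_2$. Modulo these, the remaining three are independent, because $\beta$ is not parallel to $\alpha_2$. So the seven differentials are generically independent.

**The remaining vertices.** Order them as $5,\dots,n$ so that each $j$ is adjacent to an earlier vertex. Give each $Z_j$ a generic argument slightly larger than that of $Z_2$. For each $j$ we use $P_j$ and one more spherical object.

- If $j$ is joined by $a\ge1$ edges to an earlier vertex $i\ne2$, use whichever of the universal extensions $\tau_j^{\pm1}P_i$ is stable. Its charge is $Z_i+aZ_j$.
- Otherwise $j$ is joined by $a\ge1$ edges to $2$ and is not joined to $1$. Use the universal extension $\tau_j^{-1}(12)$, of charge $Z_1+Z_2+aZ_j$. Its proper subobjects have charges $bZ_j$ or $Z_2+aZ_j$, so it is stable.

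None of these objects has $P_2$ as a subobject or quotient, so (8.2) applies. The two new functions have independent $Z_j$-gradients and involve no later variables.

**Conclusion.** We have $7+2(n-4)=2n-1$ positive functions $L_\sigma(X)$ with independent differentials at some point. Near that point they define a submersion to $\mathbb{RP}^{2n-2}$. On a local section over a closed $(2n-2)$-cell, the map $\sigma\mapsto[L_\sigma]$ is continuous and injective. It embeds that cell in $\overline M_q\setminus M_q$.

If $\overline M_q$ were a $(2n-2)$-manifold with boundary, this cell would have nonempty interior, by invariance of domain. That contradicts the density of $M_q$. ∎

## References

- [BBL] A. Bapat, L. Becker, A. M. Licata, *q-deformed rational numbers and the 2-Calabi–Yau category of type $A_2$*, Forum Math. Sigma 11 (2023).
- [BDL1] A. Bapat, A. Deopurkar, A. M. Licata, *A Thurston compactification of the space of stability conditions*, arXiv:2011.07908.
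- [BDL2] A. Bapat, A. Deopurkar, A. M. Licata, *Spherical objects and stability conditions on 2-Calabi–Yau quiver categories*, arXiv:2108.09155.
- [BDL3] A. Bapat, A. Deopurkar, A. M. Licata, *A sphere of spherical objects*, arXiv:2509.13912.
- [Br] T. Bridgeland, *Stability conditions and Kleinian singularities*, Int. Math. Res. Not. (2009).
- [DLR] M. Duchin, C. J. Leininger, K. Rafi, *Length spectra and degeneration of flat metrics*, Invent. Math. 182 (2010).
- [FLP] A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).
- [FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.
- [FQ] L. Fan, Y. Qiu, *Topological model for q-deformed rational number and categorification*, arXiv preprint, 2023.
- [H+] R. Haas et al., *Planar minimally rigid graphs and pseudo-triangulations*, Comput. Geom. 31 (2005).
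- [Ha] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).
- [Ik] A. Ikeda, *Mass growth of objects and categorical entropy*, Nagoya Math. J. 244 (2021).
- [KS] M. Khovanov, P. Seidel, *Quivers, Floer cohomology, and braid group actions*, J. Amer. Math. Soc. 15 (2002).
- [MO] S. Morier-Genoud, V. Ovsienko, *q-deformed rationals and q-continued fractions*, Forum Math. Sigma 8 (2020).
- [PH] R. C. Penner, J. Harer, *Combinatorics of train tracks*, Princeton University Press, 1992.
- [T1] W. P. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, Chapter 13.
- [T2] W. P. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.
- [Th] R. P. Thomas, *Stability conditions and the braid group*, Comm. Anal. Geom. 14 (2006).
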